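\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand\thetheorema{\Alph{theorema}}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{exem}[theo]{Example}

\newcommand{\sM}{\mathscr{M}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbf{L}}
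\newcommand{\one}{\mathbf{1}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Slopes and compatible filtrations of mixed Hodge modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Kochersperger's conjecture that the Hodge filtration of a mixed Hodge module without slope is compatible with its Kashiwara--Malgrange filtrations. For such a module we also show that nearby and vanishing cycles commute in any combination, and that the weight filtration of the result is the relative monodromy filtration of every positive real combination of the nilpotent operators. We then treat an arbitrary mixed Hodge module: its Hodge filtration is compatible with the weighted $V$-filtrations of a cone if and only if the underlying $\sD$-module has no slope in that cone.
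\end{abstract}

\maketitle
\tableofcontents

\part*{Introduction}

\section*{Morphisms without slope}

Put $h=t_1+t_2$ and consider the mixed Hodge module $\cO_{\C^2}[1/h]$. Its Kashiwara--Malgrange filtration $V_i$ along $t_i=0$ is the $t_i$-adic filtration, and $F_0=\cO h^{-1}$. The identity $h^{-1}=t_1h^{-2}+t_2h^{-2}$ gives
\[F_0\cap(V_1^1+V_2^1)\neq F_0\cap V_1^1+F_0\cap V_2^1 .\]
So the filtrations $F,V_1,V_2$ are not compatible (Definition \ref{defcomp}).

Difficulties of this kind come from the oblique linear forms, or \emph{slopes}, in the Bernstein relations of C.~Sabbah \cite{Sab}. Ph.~Maisonobe \cite{Mai} studied the pairs $(\boldsymbol f,\cM)$, formed by a morphism $\boldsymbol f=(f_1,\dots,f_p)$ and a $\sD$-module, for which no such form occurs. He proved that the nearby and vanishing cycles along the $f_i$ can then be taken in any order. M.~Kochersperger showed that the filtrations $V_1,\dots,V_p$ of such a pair are compatible \cite{K1}. He then lifted the commutation of nearby cycles to mixed Hodge modules \cite[Theorem A]{K2}, where the analogue for vanishing cycles is also stated, and proposed the following stronger statement.

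\begin{conj*}[{\cite[Conjecture A]{K2}}]
If $\cM$ underlies a mixed Hodge module and $(\boldsymbol f,\cM)$ is without slope, then $F,V_1,\dots,V_p$ are compatible.
\end{conj*}

This is known for modules of normal crossing type \cite[\S3]{Sa2} and in the non-characteristic case \cite{DMST}. By \cite{K2} it passes to projective direct images, which covers certain modules on quasi-ordinary hypersurfaces.

Several later works are close to this question. Q.~Chen and B.~Dirks \cite{CD} and T.~Saito \cite{TS} describe the filtrations of monodromic mixed Hodge modules. Chen, Dirks and S.~Olano \cite{CDO} relate $F$ to one weighted $V$-filtration at a time. D.~Davis and R.~Yang \cite{DY} construct a multivariate $V$-filtration on every holonomic module. For a localised mixed Hodge module they prove that $\gr^F$ of its non-negative steps is free over the ring of Euler operators. The conjecture asks for a different flatness, over the Rees variables, and it includes the vanishing cycles. We know of no earlier proof.

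\section*{Aim of the article}

We prove the conjecture, determine the weight filtration of the iterated cycles, and find what remains true when slopes are present. Using the graph of $\boldsymbol f$, we assume that the functions are the coordinates $t_1,\dots,t_p$ of $Y=X\times\Delta^p$. A \emph{word} is a family $B=(B_1,\dots,B_p)$ with $B_i\in\{\Psi_{t_i},\Phi_{t_i,1}\}$, and we put $B\sM=B_1\cdots B_p\sM$. This covers the full vanishing cycles, since $\Phi_t=\Psi_{t,\neq1}\oplus\Phi_{t,1}$.

The first step extends \cite[Theorem A]{K2} to all words.

\begin{theorema}[Section \ref{seccomm}]\label{A}
Let $\sM$ be a mixed Hodge module without slope. For every word $B$ and every permutation $\sigma$, the canonical isomorphism of $\sD$-modules
\[B_1\cdots B_p\cM\simeq B_{\sigma(1)}\cdots B_{\sigma(p)}\cM\]
is an isomorphism of mixed Hodge modules.
\end{theorema}

Kochersperger observed that the conjecture would imply commutativity. We show that the implication can be reversed, and that the weight filtration can be added to the list.

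\begin{theorema}[Section \ref{seccompat}]\label{B}
Let $\sM$ be a mixed Hodge module without slope. Let $U$ be a finite filtration of $\sM$ by mixed Hodge submodules, for instance the weight filtration. Then $F,U,V_1,\dots,V_p$ are compatible.
\end{theorema}

By \cite[Theorem B]{K2}, every mixed Hodge module without slope is therefore strictly multispecialisable.

The next result extends the theorem of E.~Cattani and A.~Kaplan \cite{CK} on variations of Hodge structure. We write $N_i$ for the nilpotent endomorphism attached to $B_i$.

\begin{theorema}[Section \ref{secweight}]\label{C}
Let $\sM$ be a mixed Hodge module without slope, and let $B$ be a word containing $\nu$ nearby cycle functors. For all real numbers $a_1,\dots,a_p>0$, the weight filtration of $B\sM$ is the monodromy filtration of $a_1N_1+\dots+a_pN_p$ relative to $B(W_{\bullet+\nu}\sM)$.
\end{theorema}

In particular, for pure $\sM$, the equality $W(N_1,W(\dots,W(N_p)))=W(N_1+\dots+N_p)$ always holds on the iterated nearby cycles. This is property $(MF)$, which is a hypothesis in \cite[Theorem D]{K2}.

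Finally we drop the assumption on $\sM$. Each non-zero $L\in\mathbb N^p$ defines a weighted Kashiwara--Malgrange filtration $V_L$. Having \emph{no slope in a cone} $\Gamma$ is a condition on the $\sD$-module alone (Definition \ref{defcone}). For $\Gamma=\R^p_{\geq0}$ it is Maisonobe's condition.

\begin{theorema}[Section \ref{seccones}]\label{D}
Let $\sM$ be any mixed Hodge module on $Y$, let $x\in X\times\{0\}$, and let $\Gamma\subset\R^p_{\geq0}$ be a rational polyhedral cone of dimension $p$. The following conditions at $x$ are equivalent:
\begin{enumerate}
\item $\cM$ has no slope in $\Gamma$;
\item $F$, $W$ and all the $V_L$ with $L\in\Gamma$ are compatible;
\item $F$ and all the $V_L$ with $L\in\Gamma$ are compatible.
\end{enumerate}
They hold on every maximal cone of a finite subdivision of $\R^p_{\geq0}$ which depends only on $\cM_x$.
\end{theorema}

The implication $(3)\Rightarrow(1)$ fails if one uses only the edges of $\Gamma$ (Example \ref{exedges}).

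The proof of Theorem \ref{A} uses Nilsson classes, as in \cite{K2}, together with Beilinson's maximal extension \cite{Bei}. Theorem \ref{B} follows from it by an elementary argument on initial terms, in the spirit of standard bases. For Theorem \ref{C} we deduce hard Lefschetz from Hodge--Riemann relations in lower degree. This scheme comes from \cite{McM,dCM}, and here vanishing cycles play the role of the descent lemma of \cite{CKS}. Theorems \ref{C} and \ref{D} also use a weighted form of Verdier's specialisation, for which see \cite{Sab,CDO}.

\section*{Notation}

We work on $Y=X\times\Delta^p$, where $X$ is a complex manifold, and put $H_i=\{t_i=0\}$ and $\theta_i=t_i\partial_i$. Mixed Hodge modules have rational coefficients and polarisable graded pieces. The \emph{left} $\sD$-module underlying $\sM$ is $\cM$. The facts labelled (H1)--(H4) and (S1)--(S4) are recalled in Appendix \ref{appA}.

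The filtration $V_i$ is decreasing, and $\theta_i-a$ is nilpotent on $\gr_i^a=V_i^a/V_i^{>a}$. This nilpotent operator is $N_i$, up to a sign fixed once and for all. All our statements are local, so we assume that the $V_i$ are indexed by $\Lambda=\frac1q\Z$. For $\alpha\in\Lambda^p$ we put
\[V^\alpha=\bigcap_iV_i^{\alpha_i},\qquad \gr^\alpha=V^\alpha\Big/\sum_{\beta\geq\alpha,\ \beta\neq\alpha}V^\beta,\]
where $\geq$ is the product order. The standard basis of $\Z^p$ is $\one_1,\dots,\one_p$.

\part{Commutativity of nearby and vanishing cycles}

Until the end of the proof of Proposition \ref{proptwo} we take $p=2$. We put $t=t_1$ and write $\Psi,\Psi_1,\Phi$ for $\Psi_t,\Psi_{t,1},\Phi_{t,1}$. If $j$ is the inclusion of $\{t\neq0\}$, we put $\sM_!=j_!j^{-1}\sM$ and $\sM_*=j_*j^{-1}\sM$. We fix $A\in\{\Psi_{t_2},\Phi_{t_2,1}\}$. For $\sM$ without slope, (S3) gives isomorphisms of $\sD$-modules
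\[c^\Psi_{\sM}:A\Psi\cM\to\Psi A\cM,\qquad c^\Phi_{\sM}:A\Phi\cM\to\Phi A\cM .\]
They are functorial and commute with $\can$ and $\var$. We have to show that they are \emph{Hodge}, meaning that they underlie morphisms of mixed Hodge modules.

\section{Nilsson classes}

This section expresses $\Psi\sM$ in terms of the kernel of $N$ on a twist of $\sM$. Compare \cite[\S\S1--3]{K2}.

Let $\sJ$ be the admissible variation on $\C^*$ with basis
\[e_{\beta,l}=t^\beta(\log t)^l/l!,\qquad \beta\in\Lambda\cap[0,1),\quad 0\leq l\leq k.\]
Here $F^r$ is spanned by the $e_{\beta,l}$ with $l\geq r$, and $W_{2r}$ by those with $l\leq r$. It is the tensor product of the direct image of $\Q$ under $s\mapsto s^q$ with the logarithmic variation whose fibre at $1$ is $\bigoplus_{l\leq k}\Q(-l)$. We write $\sM\otimes\sJ$ for the tensor product, localised along $H_1$. One has
\begin{equation}\label{VJ}
V_1^a(\cM\otimes\sJ)=\bigoplus_{\beta,l}V_1^{a-\beta}(\cM[1/t])\otimes e_{\beta,l},
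\end{equation}
so that $\Psi_1(\cM\otimes\sJ)=\bigoplus\gr_1^{-\beta}\cM\otimes e_{\beta,l}$. Define
\[\ev:\Psi_1(\cM\otimes\sJ)\to\Psi\cM,\qquad \sum m_{\beta,l}\otimes e_{\beta,l}\mapsto\sum_\beta m_{\beta,0}.\]

\begin{lemm}\label{nilsson}
\begin{enumerate}
\item The map $\ev$ is Hodge.
\item If $N^k=0$ on $\Psi\cM$, then $\ev$ maps $\ker N$ onto $\Psi\cM$, and $\Psi_1\cM\otimes e_{0,0}$ lies in the image of $N$.
\item If $\sM$ is without slope, so is $\sM\otimes\sJ$. There is then an isomorphism of mixed Hodge modules $A(\sM\otimes\sJ)\simeq(A\sM)\otimes\sJ$, under which $c^\Psi_{\sM}\circ A(\ev)=\ev\circ c^\Psi_{\sM\otimes\sJ}$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The K\"unneth isomorphism $\Psi(\sM\otimes\sJ)\simeq\Psi\sM\otimes\Psi\sJ$ is defined over $\Q$. It respects $F$, because by (H2) the Hodge filtration of $V_1^{>-1}$ is determined by its restriction to $t\neq0$. It respects $W$, because the tensor product of the two weight filtrations has the properties that characterise the relative monodromy filtration.

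Now $\Psi\sJ$ is the fibre of $\sJ$ at $1$. On the unipotent part, $\ev$ is induced by the linear form $e_{\beta,l}\mapsto\delta_{l,0}$ on this fibre. This form is evaluation at $s=1$ followed by projection onto $\Q(0)$, so it is a morphism of mixed Hodge structures.

(2) We have $N(m\otimes e_{\beta,l})=Nm\otimes e_{\beta,l}+m\otimes e_{\beta,l-1}$. Hence $\sum_l(-N)^lm\otimes e_{\beta,l}$ lies in $\ker N$, and $m\otimes e_{0,0}\equiv(-N)^km\otimes e_{0,k}=0$ modulo the image of $N$.

(3) The module $\cM\otimes\sJ$ is an iterated extension of the modules $\cM[1/t]t^\beta$. Conjugation by a power of $t$ preserves $t_iV^0\sD$ and $\theta_2$, and adds a constant to $\theta_1$. So these modules are without slope, and (S1) applies.

By (S4), the filtration $V_2$ of $\cM[1/t]$ or of $\cM\otimes\sJ$ is determined by its restriction to $t\neq0$. Therefore
\[V_2^b(\cM\otimes\sJ)=\bigoplus_{\beta,l} V_2^b(\cM[1/t])\otimes e_{\beta,l}.\]
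This gives the isomorphism of $\sD$-modules. On $t\neq0$ it is Hodge, since $A$ commutes with tensoring by a smooth variation. Both sides are localised along $H_1$ by (S4), so it is Hodge everywhere. By \eqref{VJ} and the formula for $V_2$, the last identity can be tested on the classes of the sections $m\otimes e_{\beta,l}$ with $m\in V^{(-\beta,b)}(\cM[1/t])$. Both sides give $\delta_{l,0}$ times the class of $m$.
\end{proof}

\section{Commutativity theorem}\label{seccomm}

We now reduce to modules supported on $H_1$. We use the following consequence of (H1).

\smallskip\noindent
$(*)$ \emph{Let $f$ be a $\sD$-linear map between mixed Hodge modules. If $g$ is a Hodge surjection, $h$ is a Hodge injection and $hfg$ is Hodge, then $f$ is Hodge.}
\smallskip

\noindent Indeed, $hfg$ vanishes on $\ker g$ and takes its values in the image of $h$.

\begin{prop}\label{proptwo}
If $\sM$ is without slope, then $c^\Psi_{\sM}$ and $c^\Phi_{\sM}$ are Hodge.
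\end{prop}

\begin{proof}
\emph{Modules supported on $H_1$.} Such a module is generated by sections killed by $t_1$, which satisfy a Bernstein relation for $t_2$ on $H_1$. It is therefore without slope. On it $\Phi$ and $c^\Phi$ are the identity, so $c^\Phi$ is Hodge.

\emph{Nearby cycles.} Take $k$ as in Lemma \ref{nilsson}(2). Put $\sE=\sM\otimes\sJ$ and $\sK=\ker(\sE_!\to\sE)$. The module $\sK$ is supported on $H_1$, so $\sE_!$ is without slope by (S1). The isomorphisms $\can$ for $\sE_!$ and $\var$ for $\sE$ identify $\Phi\sE_!\to\Phi\sE$ with $N$ on $\Psi_1\sE$. Hence the Hodge map
\[\kappa:\Phi\sK\to\Phi\sE_!\xrightarrow{\can^{-1}}\Psi_1\sE\xrightarrow{\ev}\Psi\sM\]
is surjective. The map $\can$ is also bijective for $A\sE_!$, since $c^\Psi$ and $c^\Phi$ identify it with $A(\can)$. So we have a second Hodge map
\[\kappa':\Phi A\sK\to\Phi A\sE_!\xrightarrow{\can^{-1}}\Psi_1A\sE\simeq\Psi_1(A\sM\otimes\sJ)\xrightarrow{\ev}\Psi A\sM .\]
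By Lemma \ref{nilsson}(3), $c^\Psi_{\sM}\circ A(\kappa)=\kappa'\circ c^\Phi_{\sK}$. The right side is Hodge and $A(\kappa)$ is onto, so $c^\Psi_{\sM}$ is Hodge by $(*)$.

\emph{Vanishing cycles.} The previous step applies to $\sE_!$, for which $\can$ is bijective. Hence $c^\Phi_{\sE_!}$ is Hodge. By $(*)$, it is enough to write $\sM$ as a subquotient of $\sE_!\oplus\mathscr C$ with $\mathscr C$ supported on $H_1$.

Embed $\sM_*$ in $\sE$ by means of $e_{0,0}$, and let $\Xi\subset\sE_!$ be its inverse image. By Lemma \ref{nilsson}(2), the functor $\Phi$ kills the map $\sM_*\to\operatorname{coker}(\sE_!\to\sE)$. The target is supported on $H_1$, so this map is zero. Thus $\Xi\to\sM_*$ is onto, and so is
\[\mathscr P:=\sM\times_{\sM_*}\Xi\to\sM .\]
The map $\sM_!\to\sM$ and the inclusion $\sM_!\subset\Xi$ define a map $\sM_!\to\mathscr P$. Its cokernel $\mathscr C$ is supported on $H_1$. Since $\sM_!\to\Xi$ is injective, so is $\mathscr P\to\Xi\oplus\mathscr C\subset\sE_!\oplus\mathscr C$.
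\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By (S3), each partial iterate is without slope along the remaining hypersurfaces. So Proposition \ref{proptwo} exchanges any two adjacent functors. Each exchange is induced by the identity on representatives in $V^\alpha\cM$, so the composite is the canonical isomorphism.
\end{proof}

\begin{coro}\label{Forder}
If $\sM$ is without slope and $\alpha\in\Lambda^p$, the filtration which $F$ induces on $\gr^\alpha\cM$ through successive graded pieces does not depend on their order.
\end{coro}

\begin{proof}
For $\alpha\in[-1,0]^p$ this follows from Theorem \ref{A}. Any other $\alpha$ is brought into this cube by the isomorphisms $t_i$ and $\partial_i$ of (H2). Whatever the order, these are filtered isomorphisms, with the same shifts, at the stage where $\gr_i$ is taken. They remain so at the later stages.
\end{proof}

\part{Hodge and weight filtrations}

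Sections \ref{secini} and \ref{seccompat} prove the conjecture. Section \ref{secdef} introduces a deformation of $\sM$, which we apply to the weight filtration in Section \ref{secweight} and to modules with slopes in Section \ref{seccones}.

\section{Initial modules}\label{secini}

Here we study submodules whose initial terms do not depend on the order of the variables. Let $\sM$ be without slope. We fix a point $x$, discard the $H_i$ that do not contain it, and write $M=\cM_x$ and $\cO=\cO_{Y,x}$.

A subset $T\subset\Lambda^p$ is an \emph{upper set} if $\alpha\in T$ and $\beta\geq\alpha$ imply $\beta\in T$. Put $V^T=\sum_{\alpha\in T}V^\alpha M$. By (S2),
\begin{equation}\label{lattice}
V^T\cap V^{T'}=V^{T\cap T'}.
\end{equation}
Let $T_\beta$ be the largest upper set in which $\beta$ is minimal. By \eqref{lattice} there is a unique linear map $c_\beta:V^{T_\beta}\to\gr^\beta M$ which is the projection on $V^\beta$ and vanishes on $V^\gamma$ for all other $\gamma\in T_\beta$.

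An ordering $\sigma$ of $\{1,\dots,p\}$ defines a lexicographic order $\geq_\sigma$ on $\Lambda^p$. The set $\{\gamma\geq_\sigma\beta\}$ is an upper set contained in $T_\beta$.

\begin{defi}
For an $\cO$-submodule $E\subset M$, put
\[\ini_\sigma^\beta E=c_\beta(E\cap V^{\geq_\sigma\beta})\subset\gr^\beta M.\]
We call $E$ \emph{uniform} if it is finitely generated and $\ini_\sigma^\beta E$ is independent of $\sigma$ for every $\beta$. We then write $\ini^\beta E$.
\end{defi}

By \eqref{lattice}, if $E\subset V^T$ and $\beta\notin T$, then $\ini_\sigma^\beta E=0$. Suppose that $\sigma=(j,\sigma')$ begins with $j$, and let $\beta'$ be $\beta$ without its $j$-th entry. By (S3),
\begin{equation}\label{iter}
\ini_\sigma^\beta E=\ini_{\sigma'}^{\beta'}(\gr_j^{\beta_j}E).
\end{equation}
Thus $\ini_\sigma E$ is obtained by taking successive graded pieces. Corollary \ref{Forder} says that each $F_kM$ is uniform.

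\begin{lemm}\label{nak}
Let $E'\subset E$ be finitely generated $\cO$-submodules of $M$. If, for one ordering $\sigma$, we have $\ini^\beta_\sigma E'=\ini^\beta_\sigma E$ for all $\beta$, then $E'=E$.
\end{lemm}

\begin{proof}
We use induction on $p$, the case $p=0$ being trivial. Let $\sigma=(j,\sigma')$. Each $\gr_j^a\cM$ is isomorphic to a direct factor of the module underlying a mixed Hodge module without slope. By \eqref{iter} and induction, $\gr_j^aE'=\gr_j^aE$ for all $a$. As $E$ lies in some step of $V_j$, we get $E=E'+E\cap V_j^n$ for every $n$.

Choose $k$ with $E\subset F_k$. By (H2) and the Artin--Rees lemma, $E\cap V_j^n\subset E\cap t_j^nF_k\subset t_jE$ for large $n$. Nakayama's lemma concludes.
\end{proof}

\begin{prop}\label{trunc}
If $E$ is uniform, then so is $E\cap V_j^a$. Moreover $\ini^\beta(E\cap V_j^a)$ equals $\ini^\beta E$ if $\beta_j\geq a$, and is zero otherwise.
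\end{prop}

\begin{proof}
For $a\ll0$ we have $E\subset V_j^a$. By increasing induction on $a$, we may therefore assume $E\subset V_j^a$ and prove the statement for $E'=E\cap V_j^{>a}$. The vanishing is clear. So fix $\sigma$, an index $\beta$ with $\beta_j>a$, and $m\in E\cap V^{\geq_\sigma\beta}$. We must show that $c_\beta(m)\in\ini_\sigma^\beta E'$.

A bar denotes images in $\overline M=\gr_j^aM$, and $\sigma'$ is $\sigma$ with $j$ removed. We write $(\gamma',a)$ for the element of $\Lambda^p$ obtained from $\gamma'\in\Lambda^{p-1}$ by inserting $a$ in position $j$. Put
\[T=\{\gamma>_\sigma\beta\},\qquad T'=\{\gamma' : (\gamma',a)\in T\},\]
and
\[Q'=\overline{E\cap V^T}\ \subset\ Q=\overline E\cap V^{T'}\overline M .\]
The inclusion follows from \eqref{lattice}. For the same reason, and because $\beta_j\neq a$, we have $\overline m\in Q$.

We claim that $Q'=Q$. If $\gamma'\notin T'$, then $\ini_{\sigma'}^{\gamma'}Q=0$. If $\gamma'\in T'$ and $\gamma=(\gamma',a)$, then \eqref{iter} and the uniformity of $E$ give
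\[\ini_{\sigma'}^{\gamma'}Q\subset\ini_{\sigma'}^{\gamma'}\overline E=\ini_{(j,\sigma')}^\gamma E=\ini_\sigma^\gamma E .\]
An element of the last module is $c_\gamma(n)$ with $n\in E\cap V^{\geq_\sigma\gamma}\subset E\cap V^T$. By \eqref{lattice}, $n$ is a sum of elements of spaces $V^\delta$ with $\delta\geq_\sigma\gamma$ and $\delta_j\geq a$. The terms with $\delta_j>a$ vanish in $\overline M$, and the others have $\delta'\geq_{\sigma'}\gamma'$. Hence $\overline n\in Q'\cap V^{\geq_{\sigma'}\gamma'}\overline M$ and $c_{\gamma'}(\overline n)=c_\gamma(n)$. So $Q'$ and $Q$ have the same initial modules, and Lemma \ref{nak} for $\overline M$ proves the claim.

Consequently there is $m_1\in E\cap V^T$ with $\overline{m}_1=\overline m$. Then $m-m_1\in E'\cap V^{\geq_\sigma\beta}$ and $c_\beta(m-m_1)=c_\beta(m)$.
\end{proof}

\section{Compatibility theorem}\label{seccompat}

We apply the previous section to the steps of the Hodge filtration.

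\begin{proof}[Proof of Theorem \ref{B}]
Applying Proposition \ref{trunc} for $j=1,\dots,p$ gives
\begin{equation}\label{lift}
\ini^\beta(F_k\cap V^\alpha)=\ini^\beta F_k\qquad\text{for }\beta\geq\alpha .
\end{equation}
Let $T$ be an upper set and consider the inclusion
\[\sum_{\alpha\in T}F_k\cap V^\alpha\subset F_k\cap V^T .\]
Both sides are finitely generated, as submodules of $F_k$. For $\beta\notin T$ their initial modules vanish. For $\beta\in T$ they equal $\ini^\beta F_k$, by \eqref{lift} with $\alpha=\beta$. By Lemma \ref{nak} the inclusion is an equality. Hence intersection with $F_k$ preserves sums in the distributive lattice of the $V^T$. By Lemma \ref{chain}, the filtrations $F,V_1,\dots,V_p$ are compatible.

Now let $0\to\sM'\to\sM\to\sM''\to0$ be exact. All three modules are without slope, so the above applies to each of them. We claim that the sequence stays exact on $F_k\cap V^\alpha$. Left exactness holds because $F$ and the $V_i$ of $M'$ are induced from $M$. By (H1)--(H3), $\ini^\beta(F_kM)\to\ini^\beta(F_kM'')$ is onto. By \eqref{lift}, the image of $F_kM\cap V^\alpha M$ then has the same initial modules as $F_kM''\cap V^\alpha M''$. Lemma \ref{nak} proves the claim.

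The filtrations are exhaustive, so the sequence is exact on every intersection of steps. By Lemma \ref{exact}, intersection with $M'$ preserves sums in the lattice generated by $F,V_1,\dots,V_p$. Take for $\sM'$ the steps of $U$ and apply Lemma \ref{chain} again.
\end{proof}

\section{Weighted deformations}\label{secdef}

In this section we turn a module with no slope in a cone into a module without slope. Let $\sM$ be arbitrary and $x\in X\times\{0\}$. We write $M,\cO,D$ for the stalks of $\cM,\cO_Y,\sD_Y$ at $x$.

The letter $L$ always denotes a non-zero element of $\mathbb N^p$, viewed as a linear form. Put $\theta_L=\sum_i L(\one_i)\theta_i$. Let $V_L^kD$ consist of the operators whose expansion involves only monomials $t^a\partial_t^b$ with $L(a-b)\geq k$.

By \cite[Th\'eor\`eme 3.1.1]{Sab}, each $m\in M$ satisfies $b(\theta_L)m\in V_L^1D\cdot m$ for some polynomial $b\neq0$. Hence $M$ has a unique discretely indexed good $V_L$-filtration such that a fixed power of $\theta_L-c$ kills $\gr_L^cM$ for all $c$. Its indices are rational. This follows from the case $r=1$ of Lemma \ref{deform}(2), whose proof does not use it; see also \cite{CDO}.

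\begin{defi}\label{defcone}
Let $\Gamma\subset\R_{\geq0}^p$ be a rational polyhedral cone. Put $V_\Gamma^0D=\bigcap_{L\in\Gamma}V_L^0D$ and $I_L=V_\Gamma^0D\cap V_L^1D$. We say that $\cM$ has \emph{no slope in} $\Gamma$ at $x$ if, for all $m\in M$ and $L\in\Gamma$, there is a polynomial $b\neq0$ with $b(\theta_L)m\in I_Lm$.
\end{defi}

The condition passes to subcones. It is enough to test it on generators $L_1,\dots,L_r$ of $\Gamma$. Indeed, if $L=\sum c_jL_j$ with $c_j\geq0$, then $I_{L_j}\subset I_L$ whenever $c_j>0$. The class of $m$ modulo $I_Lm$ thus spans a finite-dimensional space under the corresponding commuting operators $\theta_{L_j}$. In particular, by (S1), having no slope in $\R^p_{\geq0}$ means being without slope near $x$.

Fix $\bL=(L_1,\dots,L_r)$ and put $V_\bL^\gamma=\bigcap_jV_{L_j}^{\gamma_j}$. The formulas
\[t_i=y_i\prod_ju_j^{L_j(\one_i)}\]
define a map $\rho$ from a neighbourhood of $o=(x,0,0)$ in $X\times\C^p_y\times\C^r_u$ to $Y$. Off $u_1\cdots u_r=0$, it is a projection in the coordinates $(t,u)$. Let $\sM_\bL$ be the localisation of the mixed Hodge module $\mathscr H^r\rho^*\sM$ along $u_1\cdots u_r=0$.

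We use the rings
\[R=\cO[u,y]\subset\cO[u^{\pm1}],\qquad \cA=\bigoplus_{k\in\Z^r}V_\bL^{-k}D\cdot u^k,\]
graded by the exponent $k$. The ring $\cA$ is generated over $R$ by the vector fields of $X$ and the $\partial_{y_i}$. It is Noetherian, as one sees from the order filtration, and the $u_j$ are central in it.

For a graded $R$-module $E$, put $E^\an=\cO_o\otimes_RE$. This functor is exact and faithful. Indeed, the maximal ideal of $o$ in $R$ contains every proper homogeneous ideal, and $\cO_o$ is faithfully flat over the corresponding localisation. We have $\cM_{\bL,o}=M[u^{\pm1}]^\an$. In the coordinates $(y,u)$, the operator $\vartheta_j=u_j\partial_{u_j}$ acts on $Mu^k$ as $\theta_{L_j}+k_j$.

\begin{lemm}\label{deform}
Suppose that $\cM$ has no slope in the cone generated by $\bL$. This is automatic if $r=1$. Then:
\begin{enumerate}
\item $\sM_\bL$ is without slope along $u_1,\dots,u_r$ near $o$;
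\item $V_{u_j}^c\cM_{\bL,o}=\big(\bigoplus_kV_{L_j}^{c-k_j}M\cdot u^k\big)^\an$;
\item on $V_u^0=\bigcap_jV_{u_j}^0$, the Hodge filtration is induced by the modules $(F_lM[u^{\pm1}])^\an$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The degree zero part of $u_j\cA$ is $I_{L_j}$. So each section $mu^k$ satisfies a relation $b(\vartheta_j)mu^k\in u_j\cA\,mu^k$. Finitely many such sections generate $\cM_\bL$, and (S1) applies.

(2) Let $v=\prod_{j'\neq j}u_{j'}$. The right side is finitely generated over $(V^0_{u_j}\sD)[1/v]$. Multiplication by $u_j$ shifts its index by $1$, and $\vartheta_j-c$ is nilpotent on its $c$-th graded piece. The usual uniqueness argument identifies it with $V_{u_j}^c[1/v]$. This equals $V_{u_j}^c$ by (1) and (S4).

(3) Smooth inverse image gives $(F_l\cM_{\bL,o})[u^{-1}]=(F_lM[u^{\pm1}])^\an$. By (H2) for each $u_j$, a section of $V_u^0$ lies in $F_l$ as soon as its product with a monomial in $u$ does.
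\end{proof}

\section{Relative monodromy filtrations}\label{secweight}

We prove Theorem \ref{C}. The $N_i$ lower $W$ by $2$, and $B$ is exact. By strictness, we may therefore assume that $\sM$ is pure of weight $w$, with a polarisation $S$. We centre the weight filtration of $B\sM$, so that degree $k$ means weight $w-\nu+k$. With $N_a=\sum a_iN_i$, we must show that
\[N_a^k:\gr^W_kB\cM\to\gr^W_{-k}B\cM\]
is bijective for $k\geq1$.

Let $Z\subset X$ be irreducible. The component of $\gr^WB\sM$ with strict support $Z$ is generically a variation of Hodge structure. We call its stalk $\mathsf H=\bigoplus\mathsf H_k$ at a general point the \emph{fibre along $Z$}. It carries the operators $N_i$, of degree $-2$, and a pairing $S$. It is enough to prove bijectivity on all fibres, and locally only finitely many $Z$ occur.

We omit Tate twists, and the sign depending on $\dim Z$ in the normalisation of $S$. An operator $N$ \emph{polarises} $\mathsf H$ if, for all $k\geq 0$, the map $N^k:\mathsf H_k\to\mathsf H_{-k}$ is bijective and $S(\xi,N^kC\overline\xi)>0$ for non-zero $\xi\in\mathsf H_k\cap\ker N^{k+1}$. Here $C$ is the Weil operator.

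\begin{lemm}\label{onepoint}
Locally on $X$, there is $a\in\Q_{>0}^p$ such that $N_a$ polarises all fibres of $\gr^WB\sM$.
\end{lemm}

\begin{proof}
We use induction on the length of the word. Let $\mathscr Q=B_2\cdots B_p\sM$, and let $N'$ be a positive rational combination of $N_2,\dots,N_p$ which polarises $\gr^W\mathscr Q$. The submodules $B_1(W_l\mathscr Q)$ induce a filtration $U$ on a fibre $\mathsf H$, with
\[N'U_l\subset U_{l-2},\qquad N_1U_l\subset U_l,\qquad S(U_l,U_{l'})=0\ \text{ if }l+l'<0 .\]
The space $\gr^U\mathsf H$ is a fibre of $\gr^WB_1(\gr^W\mathscr Q)$. By (H4), applied to the primitive parts of $\gr^W\mathscr Q$, it is a polarised bigraded Hodge--Lefschetz structure for $\gr N'$ and $\gr N_1$. It is then polarised by their sum (\cite[\S4]{GN}, \cite[Appendix A]{K2}).

Split $U$ by graded Hodge substructures, and let $g_\varepsilon$ act by $\varepsilon^l$ on the $l$-th piece. As $\varepsilon\to0$,
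\[g_\varepsilon^{-1}(\varepsilon^{-2}N'+N_1)g_\varepsilon\to\gr N'+\gr N_1,\qquad S(g_\varepsilon\cdot,g_\varepsilon\cdot)\to\gr S .\]
Being a polarisation is an open condition. So $\varepsilon^{-2}N'+N_1$ polarises $\mathsf H$ for all small rational $\varepsilon>0$.
\end{proof}

Call a module \emph{unipotent} if its filtrations $V_i$ are indexed by $\Z$. Let $\mathcal C$ be the class of graded complex vector spaces with $p$ operators that are isomorphic to a fibre of $\gr^W\Psi_{t_1}\cdots\Psi_{t_p}\sM'$. Here $\sM'$ ranges over the pure unipotent modules without slope, on all manifolds $X'\times\Delta^p$.

\begin{lemm}\label{classC}
If $\sM$ is pure and without slope, and $B$ is any word, then every fibre of $\gr^WB\sM$ belongs to $\mathcal C$.
\end{lemm}

\begin{proof}
Take $\bL=(q\one_1,\dots,q\one_p)$, and let $\sM'\subset\sM_\bL$ be the intermediate extension across $u_1\cdots u_p=0$. It is pure. By Lemma \ref{deform} it is unipotent and without slope, and $\mathscr G=\Psi_{u_1}\cdots\Psi_{u_p}\sM'$ has underlying module
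\[\Big(\bigoplus_{\alpha\in\Lambda^p}\gr^\alpha M\Big)^\an .\]
Here $y_i$ and $\partial_{y_i}$ act by $t_i$ and $\partial_i$, and the nilpotent operators are the $qN_i$.

On each $\gr^\alpha M$, let $W^{(p)}$ be the monodromy filtration of $N_p$, and let $W^{(j)}$ be that of $N_j$ relative to $W^{(j+1)}$. Exact functors preserve relative monodromy filtrations. So for $\alpha\in[-1,0]^p$ these filtrations exist, and $W^{(j)}$ is induced by the centred weight filtration of the iterate along $t_j,\dots,t_p$.

If $\alpha_i\neq-1$, the maps $t_i$ and $\partial_i$ between $\gr^\alpha$ and $\gr^{\alpha+\one_i}$ are bijective and commute with all the $N_j$. Thus the filtrations exist for every $\alpha$, and these maps preserve them. If $\alpha_i=-1$, the two maps are $\var_i$ and $\can_i$. They preserve $W^{(j)}$ for $j>i$ by functoriality. For $j\leq i$ they lower it by $1$, since they are morphisms of mixed Hodge modules and the centres differ by $1$.

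Hence the $W^{(j)}$ define filtrations of $\mathscr G$ by $\sD$-submodules. By uniqueness, $W^{(1)}$ is its centred weight filtration. Moreover $\can_i$, $\var_i$ and $N_i$ induce zero on each $\gr_k^W$. Therefore
\[\gr^W\mathscr G\simeq\bigoplus_{\alpha\in[-1,0]^p}\gr^W\gr^\alpha\cM\boxtimes\mathcal L_{\alpha_1}\boxtimes\dots\boxtimes\mathcal L_{\alpha_p}\]
as $\sD$-modules, where $\mathcal L_c=\sD y^c$ for $-1<c\leq0$ and $\mathcal L_{-1}$ is the Dirac module. The operators of degree $-2$ act on the first factor.

Let $I=\{i:B_i=\Psi_{t_i}\}$. We see that the fibre of $\gr^W\mathscr G$ along $Z\times\C^I$ is the fibre of $\gr^WB\sM$ along $Z$, with operators $qN_i$. Rescaling each degree removes the factor $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{classC}, it is enough to show that $N_a^k:\mathsf H_k\to\mathsf H_{-k}$ is bijective for all $\mathsf H\in\mathcal C$ and $a\in\R_{>0}^p$. The two dimensions are equal by Lemma \ref{onepoint}. We use induction on the top degree of $\mathsf H$. There is nothing to prove if $\mathsf H_k=0$ for all $k>0$.

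Let $\mathsf H$ be the fibre along $Z$ attached to a pure unipotent module $\sM$ without slope. We may discard the direct factors of $\sM$ supported on some $H_i$. Let $\mathsf H^{(i)}$ be the fibre along $Z$ for the word in which $\Psi_{t_i}$ is replaced by $\Phi_{t_i,1}$, and let $S^{(i)}$ be its pairing.

The map $\partial_i:\gr_i^0\cM\to\gr_i^{-1}\cM$ is onto by (H3). By (S3) it stays onto on the iterated graded pieces, in any order. Hence
\[\can_i:\mathsf H_k\to\mathsf H^{(i)}_{k-1}\]
is onto, and $\mathsf H^{(i)}$ has smaller top degree than $\mathsf H$. It lies in $\mathcal C$ by Lemma \ref{classC}, so the induction hypothesis applies to it.

As $a$ moves in $\R_{>0}^p$, the primitive subspaces of $\mathsf H^{(i)}$ therefore vary continuously, and their Hermitian forms stay non-degenerate. These forms are positive for one value of $a$, by Lemma \ref{onepoint}. So every $N_a$ polarises $\mathsf H^{(i)}$.

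Let $\xi\in\mathsf H_k$, with $k\geq1$, satisfy $N_a^k\xi=0$. Then $\xi_i=\can_i\xi$ is primitive of degree $k-1$. Since $N_i=\var_i\circ\can_i$, the adjunction in (H4) gives
\[0=S(\xi,N_a^kC\overline\xi)=\sum_ia_i\,S^{(i)}(\xi_i,N_a^{k-1}C\overline{\xi_i}).\]
By positivity all the $\xi_i$ vanish. Thus $N_i\xi=0$ for all $i$, and Lemma \ref{onepoint} gives $\xi=0$.
\end{proof}

\section{Mixed Hodge modules with slopes}\label{seccones}

We return to an arbitrary $\sM$ and to the notation of Section \ref{secdef}. We begin with a criterion for having no slope in a cone.

\begin{lemm}\label{criterion}
Suppose that $M[u^{\pm1}]$ has a finitely generated graded $\cA$-submodule $E$ such that $E[u^{-1}]=M[u^{\pm1}]$ and $b_j(\vartheta_j)E\subset u_jE$ for some non-zero polynomials $b_j$. Then $\cM$ has no slope in the cone generated by $\bL$.
\end{lemm}

\begin{proof}
Let $m\in M$ and choose $k$ with $e=mu^k\in E$. The Artin--Rees lemma for the central element $u_j$ gives $n$ such that $u_j^nE\cap\cA e\subset u_j\cA e$. The product $b_j(\vartheta_j-n+1)\cdots b_j(\vartheta_j)$ sends $e$ into this intersection. Taking the part of degree $k$ gives a relation $b(\theta_{L_j})m\in I_{L_j}m$.
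\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
\emph{The subdivision.} The holonomic $D$-module $M$ is cyclic, say $M=Dm$. We use the existence of an adapted fan (\cite[\S2.2]{Sab}, completed in \cite{CG}). It gives a finite unimodular subdivision of $\R_{\geq0}^p$ such that, if $\bL$ is the basis of a maximal cone,
\[\bigcap_j\big(V_{L_j}^{k_j}D\cdot m\big)=V_\bL^kD\cdot m\qquad\text{for all }k\in\Z^p .\]
For $k=\one_j$, this turns the relation $b_j(\theta_{L_j})m\in V^1_{L_j}D\cdot m$ into $b_j(\theta_{L_j})m\in I_{L_j}m$. Since $[\vartheta_j,\cA]\subset u_j\cA$, Lemma \ref{criterion} applies to $E=\cA m$. So (1) holds on each maximal cone.

\smallskip
$(1)\Rightarrow(2)$. Let $\bL$ be any finite family in $\Gamma$. By Lemma \ref{deform}, Theorem \ref{B} applies to $\sM_\bL$, filtered by the submodules $(W_l\sM)_\bL$. Intersect all the filtrations with $V_u^0$. By Lemma \ref{deform}, the resulting submodules come from graded $R$-submodules of $\bigoplus_kV_\bL^{-k}M\cdot u^k$. These generate a distributive lattice, because $E\mapsto E^\an$ is exact and faithful.

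In degree $k$, this says that $F,W,V_{L_1},\dots,V_{L_r}$ induce compatible filtrations on $V_\bL^{-k}M$. These spaces form a directed family with union $M$, which proves (2). The implication $(2)\Rightarrow(3)$ is trivial.

\smallskip
$(3)\Rightarrow(1)$. Using the subdivision, choose generators $\bL=(L_1,\dots,L_r)$ of $\Gamma$ such that $\bL_0=(L_1,\dots,L_p)$ is a basis of $\Q^p$ generating a cone in which $\cM$ has no slope. Replacing the $L_j$ by multiples, we assume that the $V_{L_j}$ are indexed by $\Z$. Put
\[E=\bigoplus_{k\in\Z^r}V_\bL^{-k}M\cdot u^k,\]
with the filtration induced by $F$. Then $E[u^{-1}]=M[u^{\pm1}]$, and $\vartheta_j$ is nilpotent on $E/u_jE$. By Lemma \ref{criterion}, it remains to show that $E$ is finitely generated over $\cA$.

\emph{Separation.} Let $\mathfrak m$ be the maximal ideal of $\cO$. For any $L$, Lemma \ref{deform} with $r=1$ and the coherence of $F_l$ show that $\bigoplus_k(F_l\cap V_L^{-k})u^k$ is finitely generated over the corresponding ring $R$. Hence, for given $l$ and $n$,
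\begin{equation}\label{sep}
F_l\cap V_L^c\subset\mathfrak m^nF_l\qquad\text{for }c\gg0 .
\end{equation}

\emph{Graded pieces.} Fix $\gamma'\in\Z^p$. Let $Q=\gr_{\bL_0}^{\gamma'}M$ be the multigraded piece, and define $\alpha\in\Q^p$ by $\bL_0(\alpha)=\gamma'$. Since $\bL_0$ is a basis, $\theta_{L_j}-L_j(\alpha)$ is nilpotent on $Q$ for every $j\leq r$. For $j>p$, the exhaustive filtration induced by $V_{L_j}$ on $Q$ can thus jump only at $L_j(\alpha)$.

This filtration is also separated. Indeed, by (3), $F_lQ\cap V_{L_j}^cQ$ is the image of $F_l\cap V_{\bL_0}^{\gamma'}\cap V_{L_j}^c$. By \eqref{sep} and Artin--Rees, this image lies in $\mathfrak m^nF_lQ$ for $c\gg0$, and Krull's intersection theorem applies. So $V_{L_j}^cQ$ is $Q$ for $c\leq L_j(\alpha)$, and is zero otherwise.

Let $\gamma\in\Z^r$ begin with $\gamma'$. By (3) again, $\gr_\bL^\gamma M$ is filtered isomorphic to $Q$ if $\gamma=\bL(\alpha)$, and is zero otherwise. We obtain a filtered isomorphism
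\[E\Big/\sum_ju_jE\simeq\bigoplus_{\gamma'\in\Z^p}\gr_{\bL_0}^{\gamma'}M\]
of modules over $\cA/\sum u_j\cA=\sD_{X,x}[y]\langle\partial_y\rangle$.

\emph{Finite generation.} By Lemma \ref{deform} and Theorem \ref{B}, the analytification of the right side underlies $\Psi_{u_1}\cdots\Psi_{u_p}\sM_{\bL_0}$, with its Hodge filtration up to a shift. So the filtration is good. By (3) we also have $F_lE\cap\sum u_jE=\sum u_jF_lE$. Hence there are finitely many homogeneous elements $e_i\in F_{l_i}E$ such that, for all $l$,
\[F_lE=E'_l+\sum_ju_jF_lE,\qquad\text{where } E'_l=\sum_iF_{l-l_i}\cA\cdot e_i .\]
We iterate this equality and take the part of degree $-\gamma$. For every $s$ we get
\[F_l\cap V_\bL^\gamma=(E'_l)_{-\gamma}+\sum_{n\in\mathbb N^r,\ |n|=s}F_l\cap V_\bL^{\gamma+n}.\]
By \eqref{sep} and Krull's theorem, $F_l\cap V_\bL^\gamma=(E'_l)_{-\gamma}$. So the $e_i$ generate $E$.
\end{proof}

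\begin{exem}\label{exedges}
Let $\sM$ be the constant Hodge module of the smooth surface $Z=\{z^2+t_1+t_2=0\}\subset\C_z\times\Delta^2$. Each $H_i$ is transverse to $Z$, so $V_i$ is the $t_i$-adic filtration. At the origin, each non-zero $\gr^F_l\cM$ is isomorphic to $\cO_{Z,0}$, which is free over $\C\{t_1,t_2\}$. Thus $\cM_0$ has a $\C\{t_1,t_2\}$-basis adapted to $F$, and $F,V_1,V_2$ are compatible.

On the other hand, $\gr_1^0\cM$ is the module of the parabola $t_2=-z^2$, whose $\gr_2^{-1/2}$ is non-zero. This contradicts the conclusion of (S3), so $\cM$ is not without slope. The literal converse of the conjecture is therefore false, and Theorem \ref{D} needs the oblique filtrations.
\end{exem}

\appendix
\part{Appendix}

\section{Results used in the text}\label{appA}

\subsection{Mixed Hodge modules}

The following facts are in \cite[\S\S3, 5]{Sa1} and \cite[\S2, Theorem 3.21]{Sa2}. Here $t$ is a coordinate function.

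\begin{enumerate}
\item[(H1)] Mixed Hodge modules form an abelian category, and $\sM\mapsto\cM$ is exact and faithful. Morphisms are strict for each of $F$, $W$ and $V$.

\item[(H2)] The map $t:F_kV^a\to F_kV^{a+1}$ is bijective for $a>-1$. The map $\partial_t:F_k\gr^a\to F_{k+1}\gr^{a-1}$ is bijective for $a<0$.

\item[(H3)] The functors $\Psi_t$ and $\Phi_{t,1}$ are exact. Their underlying modules are $\bigoplus_{-1<a\leq0}\gr^a$ and $\gr^{-1}$, with the induced $F$ up to a fixed shift. Their weight filtrations are the monodromy filtrations of $N$ relative to $\Psi_tW_{\bullet+1}$ and $\Phi_{t,1}W_\bullet$.

Up to sign, $\partial_t$ and $t$ give morphisms $\can:\Psi_{t,1}\to\Phi_{t,1}$ and $\var:\Phi_{t,1}\to\Psi_{t,1}(-1)$ with composite $N$. The map $\can$ is bijective for $j_!j^{-1}\sM$ and onto for an intermediate extension. The map $\var$ is bijective for $j_*j^{-1}\sM$. The functors $j_!j^{-1}$ and $j_*j^{-1}$ are exact and depend functorially on the restriction to $t\neq0$.

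\item[(H4)] The functors $\Psi_t$ and $\Phi_{t,1}$ commute with duality up to a twist, and so transform pairings functorially. These pairings satisfy
\[(\Phi_{t,1}S)(\can\xi,\eta)=(\Psi_{t,1}S)(\xi,\var\eta).\]
If $(\sM,S)$ is polarised of weight $w$, then $\gr^W\Psi_t\sM$ and $\gr^W\Phi_{t,1}\sM$ are polarised Hodge--Lefschetz modules for $N$, centred at $w-1$ and $w$. A self-duality of a polarisable pure module is a polarisation if and only if it is one generically on each strict support.
\end{enumerate}

\subsection{$\sD$-modules without slope}

A coherent module is \emph{without slope} if every local section $m$ satisfies, for each $i$, a relation $b_i(\theta_i)m\in t_iV^0\sD\cdot m$ with $b_i\neq0$. Here $V^0\sD=\bigcap_iV_i^0\sD$. For (S1)--(S3), see \cite[Propositions 1--3]{Mai} and \cite[\S2.1]{K1}, in particular Proposition 2.12 and Corollary 2.13 of the latter. In (S2)--(S4), $\cM$ is without slope.

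\begin{enumerate}
\item[(S1)] The condition can be tested on a set of generators. It is stable under subquotients and extensions, and under passing to a subfamily of the $H_i$.

\item[(S2)] The filtrations $V_1,\dots,V_p$ are compatible.

\item[(S3)] Each $\gr_i^a\cM$ is without slope along the other hypersurfaces, and its Kashiwara--Malgrange filtrations are the induced ones. The iterated graded pieces, in any order, are canonically isomorphic to $\gr^\alpha\cM$.

\item[(S4)] If $t_i$ is invertible on $\cM$, it is invertible on $\gr_j^a\cM$ for $j\neq i$. Hence $V_j^a\cM=V_j^a\cM[1/t_i]$, and $V_j$ is determined by its restriction to $t_i\neq0$.
\end{enumerate}

Property (S4) follows from (S3), because $t_i$ is invertible on a specialisable module exactly when $t_i:\gr_i^{-1}\to\gr_i^0$ is bijective.

\section{Compatible filtrations}

\begin{defi}\label{defcomp}
A family of filtrations of a vector space is \emph{compatible} if their steps generate a distributive lattice under sum and intersection. For sheaves, the condition is imposed on stalks.
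\end{defi}

Equivalently, any finitely many steps are spanned by subsets of a single basis. This is also equivalent to the definition by exact hypercomplexes used in \cite{Sa1,K1,K2}; see \cite[Chapter 1, \S\S6--7]{PP} and \cite[Chapter 15]{SS}. The next two lemmas are standard, and we include their proofs.

\begin{lemm}\label{chain}
Let $\mathfrak L$ be a distributive lattice of subspaces of $E$, and let $G$ be an increasing filtration. Suppose that $G_k\cap(P+Q)=G_k\cap P+G_k\cap Q$ for all $k$ and all $P,Q\in\mathfrak L$. Then $\mathfrak L$ and $G$ generate a distributive lattice.
\end{lemm}

\begin{proof}
We may assume that $\mathfrak L$ and $G$ are finite and contain $0$ and $E$. For each join-irreducible $P\in\mathfrak L$, let $P^-$ be the sum of the smaller elements. Choose a basis of $P/P^-$ adapted to the images of the $G_k\cap P$, and lift each vector to $G_k\cap P$ with $k$ minimal. By distributivity, all these lifts form a basis of $E$ adapted to $\mathfrak L$.

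By induction on $P\in\mathfrak L$, each $G_k\cap P$ is spanned by basis vectors. If $P$ is join-irreducible, this reduces to $P^-$. If $P$ is the sum of two smaller elements, it follows from the hypothesis. Now take $P=E$.
\end{proof}

\begin{lemm}\label{exact}
Let $0\to E'\to E\to E''\to0$ be an exact sequence of spaces, each with $n$ compatible filtrations. Suppose that it is exact on every intersection of steps. Then it is exact on every finite sum of such intersections. In particular, $E'\cap(P+Q)=E'\cap P+E'\cap Q$ for all $P,Q$ in the lattice generated by the filtrations of $E$.
\end{lemm}

\begin{proof}
We use induction on the number of terms. Let $P$ be a sum of $s$ intersections and $Q$ a single one. By distributivity, $P\cap Q$ is a sum of $s$ intersections, given by the same formula in the three spaces. Apply the $3\times3$ lemma to $0\to P\cap Q\to P\oplus Q\to P+Q\to0$.
\end{proof}

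\end{document}
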